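\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\hA}{\hat A}
\newcommand{\hcA}{\hat{\mathcal A}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
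\newcommand{\gL}{\Lambda}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}

\title[Algebraic approximations of singular varieties]{Algebraic approximations of singular varieties of small algebraic codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a variety $X$ in the Fujiki class $\cC$ with $a(X)\ge \dim X-1$ has a locally trivial algebraic approximation, whatever its singularities. All subspaces of $X$, and all holomorphic maps between such varieties, deform along with it. The bound on $a(X)$ is optimal. For normal varieties we also obtain locally trivial algebraic approximations when $a(X)=\dim X-2$ or $\dim X=3$.
\end{abstract}

\maketitle

\section{Introduction}

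\subsection{The Kodaira problem for singular varieties}

Let $X$ be a compact complex variety in the Fujiki class $\cC$, that is, bimeromorphic to a compact K\"ahler manifold, and let $a(X)$ be its algebraic dimension. Following Lin~\cite{Li1}, we call a proper flat deformation of $X$ an \emph{algebraic approximation} if its Moishezon fibers are dense near the central one. A deformation is \emph{locally trivial} if it is a product near each point of $X$.

Compact K\"ahler surfaces have algebraic approximations~\cite{Ko}, while Voisin~\cite{Vo} found manifolds without any in each dimension $\ge 4$. Building on~\cite{CHL}, Lin proved that they exist for compact K\"ahler manifolds with $a(X)=\dim X-1$, and more generally for varieties in $\cC$ of this algebraic dimension with rational singularities~\cite{Li1}. They also exist for K\"ahler manifolds fibered in abelian varieties over a curve~\cite{Li2}, for threefolds in $\cC$ with rational singularities~\cite{Li3}, for log terminal K\"ahler Calabi--Yau varieties~\cite{BGL}, and for K\"ahler varieties with canonical singularities and nef canonical class~\cite{HW}.

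In all of these results the singularities are rational. We show that in algebraic codimension one no hypothesis on them is needed, not even normality.

\begin{thm}\label{thm-1}
Every compact complex variety $X$ in the class $\cC$ with $a(X)\ge\dim X-1$ has a locally trivial algebraic approximation.
\end{thm}

\begin{rem}
One cannot replace $\dim X-1$ by $\dim X-2$. Indeed, Z.~Jiang~\cite{Ji} has shown that an irreducible threefold in $\cC$ with normal crossings may have no algebraic approximation. The normalization of his example is the product of a K3 surface with $\PP^1$, so its algebraic dimension is positive.
\end{rem}

Theorem~\ref{thm-1} is a special case of a functorial statement in which the algebraic codimension is unbounded. Let $\cM$ be the class of reduced compact complex spaces each of whose irreducible components is in $\cC$ and has a meromorphic map onto a projective variety with Moishezon very general fibers. Equivalently, the very general fibers of the algebraic reduction of each component are Moishezon. Since curves are projective, $\cM$ contains the varieties of Theorem~\ref{thm-1}. It also contains all varieties in $\cC$ fibered in abelian varieties over a projective base of any dimension.

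\begin{thm}\label{thm-main}
There is a complex vector space $\fN$ such that, for every finite-dimensional subspace $V\subset\fN$, each $X\in\cM$ has a locally trivial deformation $\cX_V$ over the germ $(V,0)$, with the following properties.
\begin{enumerate}[label=\roman*)]
\item Every holomorphic map $X\to X'$ between spaces in $\cM$ extends to a map $\cX_V\to\cX'_V$ over $(V,0)$, compatibly with composition.
\item Every closed subspace of $X$, reduced or not, extends to a subspace of $\cX_V$, and the deformation of the pair is locally trivial.
\item $\cX_V$ is an algebraic approximation of $X$ as soon as $V$ contains a certain finite-dimensional subspace depending on $X$.
\end{enumerate}
\end{thm}

Already for manifolds, this strengthens the conclusion of~\cite[Theorem 1.1]{Li1}.

\begin{cor}
Let $X\in\cM$ be a K\"ahler variety with rational singularities, endowed with finitely many closed subspaces and holomorphic self-maps. Then these data have a simultaneous deformation in which the projective fibers are dense.
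\end{cor}

\begin{proof}
The fibers of $\cX_V$ near $X$ have rational singularities and are K\"ahler~\cite[Proposition 5]{Na1}. The Moishezon ones are therefore projective~\cite[Theorem 1.6]{Na2}.
\end{proof}

Our last result shows that the failure in algebraic codimension two is due only to non-normality. It also weakens ``rational singularities'' to ``normal'' in Lin's theorem on threefolds.

\begin{thm}\label{thm-normal}
Let $X$ be a normal compact variety in the class $\cC$. If $a(X)\ge\dim X-2$ or $\dim X=3$, then $X$ has a locally trivial algebraic approximation.
\end{thm}

Voisin's fourfolds exclude such a statement in algebraic codimension four. We do not settle the case of normal varieties of algebraic codimension three and dimension at least four. Let us now outline the proof of Theorem~\ref{thm-main}.

\subsection{Twisting a smooth model}

Each component of $X$ is the image of a K\"ahler manifold $M$ which is generically a torsor under a commutative group scheme $G$ over a projective base $B$. We deform $M$ by regluing it with local translations. This idea goes back to Kodaira. It underlies the tautological families of~\cite{Cl,CHL,Li1}, and is also used in~\cite{HW}.

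If $X$ has rational singularities, every deformation of a resolution can be blown down, and this is how singular varieties are treated in~\cite{Li1}. In general we must make sure that the regluing vector fields preserve the subring $\cO_X$ of the functions on $M$. We achieve this by making them canonical.

\subsection{Hodge theory and jets}

The obstruction to the projectivity of $M$ is a class $\beta\in H^{0,2}/H_\Q$, for some polarizable Hodge structure $H$. We take for $\fN$ the space of natural transformations $\nu:H^{0,2}/H_\Q\to H^{0,2}$. The conjugate of $\nu(\beta)$ gives a closed holomorphic $1$-form $\sigma$ on $B$ with values in the first homology of the fibers of $G$. Our vector fields are the conjugates of the integrals of $\sigma$ between nearby points.

To see that they preserve $\cO_X$ along a subvariety $S$, we run the same construction on the variety of $n$-jets of coordinate systems along $S$. On that variety, the image of $\cO_X$ in the $n$-jets of functions is a meromorphic map to a Grassmannian, so it is constant on the fibers of the algebraic reduction. N\'eron models and the naturality of $\nu$ show that our vector fields are tangent to these fibers.

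Section~\ref{sec-prel} collects preliminaries. The models $M$ are constructed in Section~\ref{sec-tors} and deformed in Section~\ref{sec-Hodge}. Theorems~\ref{thm-main} and~\ref{thm-normal} are proven in Section~\ref{sec-proof}.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation and terminology}

Varieties and subvarieties are irreducible and reduced. A point is \emph{very general} if it avoids a given countable union of proper closed analytic subsets. A \emph{quasi-K\"ahler manifold} is a Zariski open subset of a compact K\"ahler manifold. Maps between these, holomorphic or meromorphic, are understood to extend meromorphically to the compactifications. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The class $\cC$ is stable under subvarieties, products, meromorphic images, and passing to the source of a projective morphism. The Douady and Barlet spaces of a variety in $\cC$ have countably many irreducible components, which are compact and in $\cC$~\cite{Fu82}.
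\item\label{F2} A variety in $\cC$ which is meromorphically fibered over a projective variety, with rational general fibers, is Moishezon (see~\cite[Corollary 4.2]{CH}).
\item\label{F3} A modification of a compact variety is dominated by a blow-up, and the same holds locally on a non-compact one~\cite{Hi}. Hence a proper map which is bimeromorphic over its base to a projective morphism has Moishezon fibers.
\item\label{F4} If $(Y',y')\to(Y,y)$ is a generically submersive map from a smooth germ to a normal germ, then $\cO_{Y,y}\to\cO_{Y',y'}$ is an embedding for the adic topologies. Indeed, the map of completions is injective, since its source is a domain and its image has dimension at least the generic rank. Chevalley's lemma then applies.
\end{enumerate}

\subsection{Gluing data}

Let $X$ be a reduced compact complex space and $V$ a finite-dimensional complex vector space.

\begin{Def}
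A \emph{gluing datum} on $X$ consists of a neighborhood $W_x$ of each $x\in X$ and, for each $y\in W_x$, a germ $v_{xy}=v_{xy}(t)$ of holomorphic vector field at $y$, linear in $t\in V$. We require that all the germs at a given point commute, and that for $z$ close to $y$
\begin{equation}\label{eq-cocycle}
v_{xy}=v_{xz}-v_{yz}\quad\text{as germs at }z.
\end{equation}
\end{Def}

We shrink the $W_x$ freely.

\begin{lem}\label{lem-glue}
A gluing datum defines a locally trivial deformation of $X$ over $(V,0)$. If a coherent ideal is preserved by the $v_{xy}$, then the corresponding pair deforms locally trivially. A holomorphic map $g$ between spaces with gluing data such that $v_{xy}(h\circ g)=(v_{g(x)g(y)}h)\circ g$ for all germs $h$ extends to the deformations, compatibly with composition.
\end{lem}

\begin{proof}
By~\eqref{eq-cocycle}, $y\mapsto v_{xy}-v_{x'y}$ is a holomorphic vector field on $W_x\cap W_{x'}$. These fields commute and form an additive cocycle. Their time-one flows therefore form a cocycle of germs of automorphisms of $X\times V$ along $X\times\{0\}$, with which we reglue a finite cover. The resulting deformation has a germ of trivialization $\Phi_x$ at each $x$, and $\Phi_y^{-1}\Phi_x=\exp v_{xy}$ near $y$. Flows preserve invariant ideals, and the maps $\Phi_{g(x)}\circ(g\times\mathrm{Id})\circ\Phi_x^{-1}$ patch.
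\end{proof}

\begin{lem}\label{lem-push}
Let $\pi:M\to X$ be a surjective holomorphic map of compact spaces. Let $v$ be a gluing datum on $M$ such that $v_{mm'}=0$ whenever $m'$ is close to $m$ and $\pi(m')=\pi(m)$. Then for $y$ close to $x$ in $X$ there are commuting vector fields $v_{xy}$ near $\pi^{-1}(y)$ satisfying~\eqref{eq-cocycle}, whose germ at $m'$ is $v_{mm'}$ whenever $m'$ is close to $m\in\pi^{-1}(x)$.
\end{lem}

\begin{proof}
Regard $v_m:m'\mapsto v_{mm'}$ as a discontinuous section of the tangent sheaf near $m$. By~\eqref{eq-cocycle} and the hypothesis, $v_m$ and $v_{m'}$ have the same germ at $m'$ if $m'$ is close to $m$ in $\pi^{-1}(x)$. As $\pi^{-1}(x)$ is compact, these germs come from one discontinuous section $v_x$ over a neighborhood of it. Put $v_{xy}=v_x-v_y$. This is a holomorphic vector field near $\pi^{-1}(y)$ by~\eqref{eq-cocycle}.
\end{proof}

\subsection{Commutative group schemes}\label{ssec-groups}

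Let $B$ be a projective manifold and $j:U\hookrightarrow B$ the complement of a simple normal crossing divisor. Let $G\to U$ be a quasi-projective commutative group scheme which is an extension of an abelian scheme $A$ by the product of $\mathbf G_m^r$ with a vector bundle. Let $G^\sa$ be its quotient by the vector bundle, and $\hA$ the dual of $A$. Put
\[
\gL=\ker(\exp:\Lie G\to G)\otimes\Q,
\]
the local system of the $H_1(G_b,\Q)$. The analogous local system $\gL_A$ has stalks $H_1(A_b,\Q)=H^1(\hA_b,\Q)$. We assume that $\gL$ has unipotent local monodromies, and denote by $\bar\gL$ the canonical extension of $\gL\otimes\cO_U$ to $B$. We write $\omega$ for the dual of the Lie algebra of a group scheme. The following is classical.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} (Duality of $1$-motives~\cite[\S10]{De}.) Each character $\chi$ of $\mathbf G_m^r$ defines a section $p_\chi$ of $\hA$. The dual of $\gL$ is spanned by the pairs $(c,\chi)$, where $c$ is a local section of $\Lie\hA$ with $\exp c=p_\chi$. Evaluation on $c$ gives an exact sequence
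\[
0\to\omega_{\hA}\to\gL\otimes\cO_U\to\Lie G^\sa\to0,
\]
and $\omega_{\hA}$ injects into $\gL_A\otimes\cO_U$.
\item\label{G2} (Semistable reduction~\cite{SGA,FC,Ra}.) Let $Z$ be a component of $B\setminus U$. Near the generic point of $Z$, the identity components of the N\'eron models of $G^\sa$ and $\hA$ are semi-abelian schemes $\cG^\sa$ and $\hcA$, and the above sequence extends to
\[
0\to\omega_{\hcA}\to\bar\gL\to\Lie\cG^\sa\to0.
\]
For general $z\in Z$ we have $H_1(\cG^\sa_z,\Q)=(j_*\gL)_z$. The abelian quotients $A_0$ and $\hA_0$ of $\cG^\sa|_Z$ and $\hcA|_Z$ are dual to each other. This duality induces the same pairing between $H_1(\cG^\sa_z)$ and $H_1(\hcA_z)$ as the nearby fibers do.
\item\label{G3} The N\'eron model (locally of finite type) of $G^\sa$ over $\cO_{B,Z}$ commutes with extensions of discrete valuation rings of ramification index one~\cite[\S10.1]{BLR}.
\end{enumerate}

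\section{Torsor fibrations and N\'eron models}\label{sec-tors}

\subsection{Torsor fibrations}

\begin{Def}
A \emph{torsor fibration} is a holomorphic map $f:M\to B$ from a compact K\"ahler manifold, together with $U$ and $G$ as in \S\ref{ssec-groups} and a dense Zariski open subset $P$ of $M$, such that $f$ is smooth over $U$ and makes $P$ a principal homogeneous space under $G$ over $U$. The difference map $\delta:P\times_UP\to G$, $(x,y)\mapsto x-y$, is required to extend meromorphically. The fibration is \emph{primitive} if $a(M)=\dim B$.
\end{Def}

For $b\in U$, the fiber $M_b$ is birational to $G_b$. Its Albanese variety is thus $A_b$, and the general fiber of its Albanese map is rational. Through the map $\gL_\C\to\Lie G$, local sections of $\gL_\C$ define commuting holomorphic vector fields on $P$.

The next lemma is essentially known. It is a variant of Fujiki's results on algebraic reductions~\cite{Fu83} and of the binding group theorem of model theory (see~\cite{MP}).

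\begin{lem}\label{lem-structure}
Every variety $Y\in\cM$ is the image of a generically finite holomorphic map $M\to Y$, where $M$ is a primitive torsor fibration.
\end{lem}

\begin{proof}
We may assume that $Y$ is a K\"ahler manifold with holomorphic algebraic reduction $Y\to B$. Its very general fibers are projective. We may make generically finite base changes, which do not change $a(Y)$, and we work over a sufficiently small Zariski open $U\subset B$.

Countably many algebraic families contain all projective manifolds. Isomorphisms from their members to fibers of $Y\to B$ are parameterized by Zariski open subsets of relative Douady spaces. By~\ref{F1} and Baire's theorem, some irreducible family of such isomorphisms dominates $B$. Its image in the product of the two bases is algebraic, so it contains a multisection over $B$. After base change, we thus have a smooth projective family $Y_0\to U$ and a component $I$ of $\mathrm{Isom}_U(Y_0,Y)$, compactifiable in $\cC$, which is a torsor under $G_1=\Aut^0(Y_0/U)$.

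By Rosenlicht's theorem~\cite{Ro}, $G_1$ has a connected central subgroup $G$ with affine quotient. The closures of the $G$-orbits in $I$ are parameterized by a subvariety of a Barlet space, whose general fiber over $B$ is birational to the rational variety $(G_1/G)_b$. This subvariety is Moishezon by~\ref{F1} and~\ref{F2}, so it has multisections through general points. After another base change, $I$ contains a $G$-torsor $I'$, and $Y=I'\times^GY_0$ over $U$.

Now $G$-invariant rational functions on $Y_0$ give meromorphic functions on $Y$, so they come from $B$. Hence $G_b$ has a dense orbit in $Y_{0,b}$~\cite{Ro}. It acts freely on this orbit, being commutative and acting faithfully. Let $P$ be the union of the corresponding orbits in $Y$. Both $P$ and the graph of $\delta$ are constructible. A last base change splits the maximal torus of $G$ and makes the monodromy trivial modulo $3$, so that the local monodromies are unipotent. It remains to resolve singularities outside $U$.
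\end{proof}

\begin{lem}\label{lem-rigid}
Let $M$ be a primitive torsor fibration.
\begin{enumerate}[label=\roman*)]
\item Any dense Zariski open subset of $M$ contains $P$, up to shrinking $U$.
\item Any meromorphic map from $P\times_UG$ to an algebraic variety factors through $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a subvariety $T\subsetneq M$ meets $P$ and dominates $B$. Sending $x\in P_b$ to the closure of $(T\cap P_b)-x$ defines a meromorphic map from $M$ to a Chow variety of a compactification of $G$. This map factors through $B$. So $T\cap P_b$ is $G_b$-invariant for general $b$, which is absurd. This proves i).

For ii), restrict the map to $P\times_UU'$, where $U'\subset G$ is a multisection through a general point. This space is generically finite over $P$, so its algebraic reduction is the projection to $U'$.
\end{proof}

\subsection{N\'eron divisors}

We call a prime divisor $D$ of a torsor fibration $M$ a \emph{N\'eron divisor} if $Z=f(D)$ is a component of $B\setminus U$ and $f$ is smooth at the general point of $D$.

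\begin{lem}\label{lem-reduce}
Let $T\subset M$ be a subvariety. There are a torsor fibration $\tilde M\to\tilde B$, obtained generically from $M$ by a surjective base change $\tilde B\to B$, a projective morphism $\tilde M\to M$ over $\tilde B\to B$ extending the projection, and a N\'eron divisor of $\tilde M$ which maps onto $T$.
\end{lem}

\begin{proof}
Blow up $T\times\{0\}$ in $M\times\PP^1$, and let $D_1$ be the exceptional divisor dominating $T$. It does not dominate $B\times\PP^1$. After flattening the map to $B\times\PP^1$~\cite{Hi}, the strict transform of $D_1$ maps onto a divisor of the new base, in whose pullback it has some multiplicity $e$. Take a finite cover of the base with ramification index $e$ along this divisor, and normalize. By Abhyankar's lemma, the divisors over $D_1$ have multiplicity one. We conclude by resolving singularities.
\end{proof}

\begin{lem}\label{lem-Neron}
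Let $D$ be a N\'eron divisor over $Z$. The general fibers of $D\to Z$ are Moishezon. Moreover, there is a dense Zariski open $D^\circ\subset D$, and $G$ extends near the generic point of $Z$ to an extension $\cG$ of $\cG^\sa$ by a vector bundle, with the following property. The map $\delta:M\times_BM\dashrightarrow\cG$ is holomorphic at $(x,y)$ whenever $x$ and $y$ lie in the same connected component of a fiber of $D^\circ\to Z$.
\end{lem}

\begin{proof}
A local section of $f$ through a general point of $D$ makes $M$ bimeromorphic, locally over $B$, to a projective compactification of $G$. So the first assertion follows from~\ref{F3}.

Take $D^\circ$ small enough that $f$ is smooth along it and that it meets no other component of $M\setminus P$. After shrinking it further, the pairs $(x,y)$ of the statement form a connected smooth hypersurface $E$ in the smooth locus of $M\times_BM$. A local equation $z_1$ of $Z$ vanishes to order one along $E$. The meromorphic functions on the main component of $M\times_BM$ with no pole along $E$ thus form a discrete valuation ring of ramification index one over $\cO_{B,Z}$. By~\ref{G3}, $\delta$ induces a map to the N\'eron model of $G^\sa$ which is holomorphic along a dense Zariski open $E'\subset E$.

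Shrink $D^\circ$ into the first projection of $E'$. Given $(x,y)$ as in the statement, we can choose $w$ with $(x,w),(y,w)\in E'$, and extend $w$ to a local section of $f$. The identity $\delta(x,y)=\delta(x,w)-\delta(y,w)$ shows that the map is holomorphic at $(x,y)$. By connectedness, both terms on the right lie in the same component of the N\'eron model, so their difference lies in $\cG^\sa$.

Finally, clearing denominators in the cocycles defining the vector extension $G\to G^\sa$ extends it over $\cG^\sa$. Pushing out along a high power of $z_1$ removes the pole of $\delta$ in the direction of the vector bundle.
\end{proof}

\section{The Hodge theory of torsor fibrations}\label{sec-Hodge}

The goal of this section is the following statement, which is all that Section~\ref{sec-proof} needs from it.

\begin{pro}\label{pro-main}
There is a complex vector space $\fN$ such that, for each finite-dimensional $V\subset\fN$, every torsor fibration $M$ carries a gluing datum $v$ parameterized by $V$, with the following properties.
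\begin{enumerate}[label=\roman*)]
\item If $S\subset M$ is a closed analytic subset with Moishezon components and $m\in S$, then $v_{ms}=0$ for $s\in S$ close to $m$.
\item Let $\pi_i:M_i\to X$, $1\le i\le k$, be holomorphic maps from torsor fibrations to a compact complex space. Let $\cI\subset\cO_X$ be a coherent ideal and $S\subset M_1\times_X\dots\times_XM_k$ a subvariety. Let $m\in S$, let $s\in S$ be very general and close to $m$, and let $y\in X$ be the image of $s$. Then for each $h\in\cI_y$ and $t\in V$ there are $h_n\in\cI_y$ such that, for all $i$,
\[
h_n\circ\pi_i\longrightarrow v_{m_is_i}(t)(h\circ\pi_i)\quad\text{adically in }\cO_{M_i,s_i}.
\]
\item Given finitely many torsor fibrations, if $V$ is large enough, then the $t\in V$ for which all their deformations are projective are dense near $0$.
\end{enumerate}
\end{pro}

\subsection{The space of parameters}

Consider the semisimple category of polarizable $\Q$-Hodge structures $H$ of types $(2,0)$, $(1,1)$, $(0,2)$. Let $\Br(H)$ be the quotient of $H^{0,2}$ by the projection of $H_\Q$, and write $[\xi]$ for the class of $\xi\in H^{0,2}$. We define $\fN$ as the complex vector space of natural transformations of additive functors
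\[
\nu:\Br(H)\to H^{0,2}.
\]

\begin{lem}\label{lem-nat}
Let $\beta\in\Br(H)$ and $\varepsilon=\pm1$. If $V\subset\fN$ is a large enough finite-dimensional subspace, then the $t\in V$ with $\beta+\varepsilon[t(\beta)]=0$ are dense in $V$.
\end{lem}

\begin{proof}
Giving $\nu$ amounts to giving, for each simple object $K$ up to isomorphism, a map $\Br(K)\to K^{0,2}$ which is linear over the division algebra $\End(K)$. Write $H=\bigoplus K_i^{n_i}$ with the $K_i$ simple and distinct. After an automorphism of $H$, the nonzero coordinates of $\beta$ in each $\Br(K_i)^{n_i}$ are linearly independent over $\End(K_i)$. Let $H'$ be the sum of the corresponding factors. Then $\beta\in\Br(H')$, and $\nu\mapsto\nu(\beta)$ maps $\fN$ onto $H'^{0,2}$. Take any $V$ which maps onto $H'^{0,2}$. The set in question is the preimage of a translate of the projection of $H'_\Q$, which is dense because $H'_\R\to H'^{0,2}$ is surjective.
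\end{proof}

\subsection{A closed \texorpdfstring{$1$}{1}-form attached to a torsor fibration}

The cohomology of a quasi-K\"ahler manifold $Q$ carries a functorial mixed Hodge structure~\cite{De,Fu80}. Put $H(Q)=W_2H^2(Q,\Q)$. This is the image of the $H^2$ of any smooth K\"ahler compactification, and $H(Q)^{2,0}$ is the space of holomorphic $2$-forms on the latter. If $Q$ is algebraic, $H(Q)$ is polarizable.

Given $Q\to U$ and an abelian scheme $A$ over $U$, let $H(Q,A)\subset H(Q\times_U\hA)$ be the eigenspace on which multiplication by $2$ on $\hA$ acts by $2$. By the Leray spectral sequence, $H(Q,A)=W_2H^1(Q,\gL_A)$. For a torsor fibration and any abelian scheme $A$ over $U$, the Leray sequence of $P\to U$ and strictness give an exact sequence
\begin{equation}\label{eq-Leray}
0\to H(U,A)\to H(P,A)\to H^1(P_b,\gL_{A,b})=\Hom(\gL_b,\gL_{A,b}).
\end{equation}
Now let $A$ be the abelian quotient of $G$. The following class is a Hodge-theoretic form of the Brauer class of Ogg--Shafarevich theory (compare~\cite{DG}).

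\begin{lem}\label{lem-beta}
There is $e\in H(P,A)$ whose restriction to $P_b$ is the projection $\gL_b\to\gL_{A,b}$. We have $e^{0,2}\in H(U,A)^{0,2}$, and
\[
\beta=\beta(M):=[e^{0,2}]\in\Br(H(U,A))\subset\Br(H(\hA))
\]
is independent of $e$ and commutes with base change. Moreover, $p_\chi^*\beta=0$ for each character $\chi$.
\end{lem}

\begin{proof}
The Poincar\'e class $\wp_b\in H^1(M_b)\otimes H^1(\hA_b)$ is monodromy invariant. By the global invariant cycle theorem, it extends to a K\"ahler compactification of $f^{-1}(U)\times_U\hA$. Restricting and projecting to the eigenspace gives $e$. As $\wp_b$ has type $(1,1)$, the assertions on $e^{0,2}$ and $\beta$ follow from~\eqref{eq-Leray}.

The character $\chi$ defines a pushout $0\to\Q\to\gL_\chi\to\gL_A\to0$ of $\gL$. By~\ref{G1}, its connecting map $H^1(P,\gL_A)\to H^2(P,\Q)$ is $\pm p_\chi^*$. Consider the relative cohomology of the map $P\to U$. The image of $e$ in $H^2(U,P;\gL_A)=\Hom(\gL,\gL_A)$ lifts to $H^2(U,P;\gL_\chi)=\Hom(\gL,\gL_\chi)$. So $p_\chi^*e$ vanishes in $H^3(U,P;\Q)$, and comes from $H^2(U,\Q)$. By strictness it comes from some $a\in H(U)$. Then $p_\chi^*e^{0,2}=a^{0,2}$, so $p_\chi^*\beta=0$.
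\end{proof}

Fix $\nu\in\fN$ and let $\tau=\overline{\nu(\beta)}$. This is a closed holomorphic $2$-form on every smooth birational model of $\hA$, with $[2]^*\tau=2\tau$ and $p_\chi^*\tau=0$. Its pullback to $\Lie\hA$ is homogeneous of degree one in the fiber coordinate $w$. Contracting with the Euler field, we get
\begin{equation}\label{eq-sigma}
\exp^*\tau=d\langle\sigma,w\rangle
\end{equation}
for a unique $\sigma\in H^0(U,\Omega^1_U\otimes\omega_{\hA})$. By~\ref{G1}, we regard $\sigma$ as a form with values in $\gL_\C$. Since $\langle\sigma,c\rangle$ is the integral of $\tau$ along the cycle $c$, the forms $\sigma$ and $\tau$ have the same class in $H^1(U,\gL_{A,\C})$, up to sign.

\begin{lem}
The form $\sigma$ is closed and extends to a section of $\Omega_B^1\otimes\bar\gL$. For every $b\in B$ there is a unique germ $\varphi_b\in\fm_b\bar\gL$ with $\nabla\varphi_b=\sigma$.
\end{lem}

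\begin{proof}
For $(c,\chi)$ as in~\ref{G1} we have $d\langle\sigma,c\rangle=p_\chi^*\tau=0$, so $\nabla\sigma=0$. As $\tau$ is holomorphic on $\hcA$, the form $\sigma$ extends in codimension one by~\ref{G2}, hence everywhere.

In suitable coordinates and frame at $b$, we have $\nabla=d+\sum N_i\,dz_i/z_i$ with commuting nilpotent matrices $N_i$. Let $\iota$ be the contraction with $\sum z_i\,\partial/\partial z_i$, and let $N=\sum N_i$. On homogeneous forms of degree $k$, where $z_i$ and $dz_i$ have degree one, $\nabla\iota+\iota\nabla$ acts by $k+N$. Write $\sigma=\sum_{k\ge1}\sigma_k$. Then $\varphi_b=\sum(k+N)^{-1}\iota\sigma_k$ converges and is the only solution.
\end{proof}

For $b'$ close to $b$, the germ $\varphi_b-\varphi_{b'}$ is flat, so it belongs to $(j_*\gL_\C)_{b'}$. For $m'$ close to $m$ in $M$ we define
\begin{equation}\label{eq-v}
v_{mm'}(\nu)=\overline{\varphi_{f(m)}-\varphi_{f(m')}}\in(j_*\gL_\C)_{f(m')}.
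\end{equation}
These germs are $\C$-linear in $\nu$ and satisfy~\eqref{eq-cocycle}. So far they define vector fields only on $P$.

Stratify $B$ by the normal crossing divisor $B\setminus U$. Along a stratum, $j_*\gL_\C$ is a local system. Evaluation identifies the associated bundle with the common kernel in $\bar\gL$ of the residues along that stratum. On the stratum, $b'\mapsto\varphi_b-\varphi_{b'}$ is thereby identified with the restriction of $\varphi_b$. It is thus a holomorphic section, whose differential is the restriction of $\sigma$.

Let now $f_i:M_i\to B_i$ be torsor fibrations and $S\subset M_1\times\dots\times M_k$ a subvariety. Let $S^\circ$ be a smooth dense Zariski open subset which each $f_i$ maps into one stratum. The $\sigma_i$ pull back to a $1$-form $\sigma_S$ on $S^\circ$ with values in the local system $\bigoplus f_i^{-1}j_*\gL_{i,\C}$. Let $\LL_S$ be the smallest local subsystem, defined over $\Q$, in which $\sigma_S$ takes its values. By the identity principle, it can be computed on any open subset, or after pullback by any dominant map.

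\begin{lem}\label{lem-int}
If $m\in S$ and $s\in S^\circ$ is close to $m$, then $(v_{m_is_i})_i\in\LL_{S,s}$.
\end{lem}

\begin{proof}
The section $s\mapsto(\varphi_{f_i(m_i)}-\varphi_{f_i(s_i)})_i$ has differential $\sigma_S$, so it is flat modulo $\LL_S$. In a given local branch of $S$ at $m$, choose a holomorphic arc with parameter $\zeta$, centered at $m$ and otherwise contained in $S^\circ$. Along a ray and in a flat frame, our section is $O(|\zeta|\,|\log\zeta|^c)$ for some $c$, because $\varphi_b\in\fm_b\bar\gL$ and the residues are nilpotent. Hence it vanishes modulo $\LL_S$ on that branch. Finally, $\LL_S$ is stable under conjugation.
\end{proof}

\subsection{Specialization}

Let $D\subset M$ be a N\'eron divisor over $Z$, with $D^\circ$ and $\cG$ as in Lemma~\ref{lem-Neron}. We shrink $D^\circ$ so that~\ref{G2} holds over its image. Primes refer to a second torsor fibration, whose base $U'$ we may shrink.

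\begin{lem}\label{lem-spec}
Let $g:P'\to D^\circ$ be a map lying over a morphism $u:U'\to Z$. Suppose that $\delta(g(x+a),g(x))=\phi(a)$ for a homomorphism $\phi:G'\to u^*\cG$. Then $u^*\sigma=\phi_*\sigma'$.
\end{lem}

\begin{proof}
The map $\phi$ induces $\phi_0:A'\to u^*A_0$. Using the dual of $\phi_0$, we get maps
\[
\hcA\xleftarrow{\ q\ }u^*\hcA\xrightarrow{\ q'\ }\hA'.
\]
The kernel of the surjection $H(\hcA)\to H(\hA)$ has type $(1,1)$, so we can view $\beta$ in $\Br(H(\hcA))$. After a finite base change of $U'$, which is harmless, the toric part of $u^*\hcA$ is split. We claim that $q^*\beta=q'^*\beta'$.

Lift $e$ to $H((P\cup D^\circ)\times_B\hcA)$, and let $e_1\in H(P'\times_Z\hcA)$ be its pullback. The space $P'\times_Z\hcA$ is a torus bundle over $P'\times_Z\hA_0$. Compactifying its fibers by products of projective lines, we see that $e_1$ is the pullback of a class in $H(P'\times_Z\hA_0)$. Let $e_0\in H(P',u^*A_0)$ be the eigencomponent of that class. Then $e_0^{0,2}$ still pulls back to $e_1^{0,2}$, which is the pullback of $e^{0,2}$.

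Let us compute the restriction of $e_0$ to a fiber $P'_{b'}$, with $z=u(b')$. Let $\gamma$ be a loop in $P'_{b'}$ and $c$ a loop in $\hcA_z$. Since $(P\cup D^\circ)\times_B\hcA\to B$ is a submersion, the cycle $g(\gamma)\times c$ can be moved into a nearby fiber $P_b\times\hA_b$. Using $\delta$ and a local section, we see that its first factor then has class $\phi_*\gamma\in(j_*\gL)_z\subset\gL_b$. So $e_0(\gamma\times c)=\langle\phi_*\gamma,c\rangle$. By~\ref{G2}, $e_0$ and $\phi_{0*}e'$ have the same restriction to the fiber. By~\eqref{eq-Leray}, they differ by a rational class in $H(U',u^*A_0)$. Taking $(0,2)$-parts proves the claim.

By naturality of $\nu$, we get $q^*\tau=q'^*\tau'$. By~\eqref{eq-sigma}, this gives
\[
\langle u^*\sigma,c\rangle=\langle\sigma',q'_*c\rangle=\langle\phi_*\sigma',c\rangle\qquad\text{for all }c\in H_1(\hcA_z).
\]
So $u^*\sigma$ and $\phi_*\sigma'$ have the same image in $H_1(A_{0,z},\C)$. Both take values in the kernel of $H_1(\cG^\sa_z,\C)\to\Lie\cG^\sa_z$: the first by~\ref{G2}, and the second because $\phi$ is a homomorphism of algebraic groups. By~\ref{G1}, this kernel injects into $H_1(A_{0,z},\C)$.
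\end{proof}

\subsection{A stability result}

The next lemma is the heart of the proof.

\begin{lem}\label{lem-key}
Let $\pi_i$, $\cI$ and $S$ be as in Proposition~\ref{pro-main}.ii), and assume that $S$ projects onto a N\'eron divisor $D_i$ of each $M_i$. Let $s\in S$ be very general with image $y\in X$, and let $(v_i)\in\LL_{S,s}$. Then each vector field $v_i$ is holomorphic at $s_i$. For each $h\in\cI_y$, there are $h_n\in\cI_y$ such that $h_n\circ\pi_i\to v_i(h\circ\pi_i)$ adically for all $i$. If $S$ is Moishezon, then $\LL_S=0$.
\end{lem}

\begin{proof}
Fix $n\ge1$, and let $R_i=\cO_{\C^{d_i},0}/\fm^{n+1}$ with $d_i=\dim M_i$. We may assume $S^\circ\subset\prod D_i^\circ$. Let $C\to S^\circ$ be the bundle whose fiber over $s$ consists of the tuples $c=(c_i)$ of $n$-jets of local isomorphisms $(\C^{d_i},0)\to(M_i,s_i)$. It is Zariski open in a variety $\bar C$ projective over $S$. By Lemma~\ref{lem-Neron}, the general fibers of $\bar C\to\prod B_i$ are Moishezon, so $\bar C\in\cM$. Consider the two meromorphic maps
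\[
c\mapsto(f_i\circ c_i)_i,\qquad c\mapsto\mathrm{Im}\Big(\cI_y\to\prod R_i\Big),
\]
to a space of jets in $\prod B_i$ and to a Grassmannian. By Lemmas~\ref{lem-structure} and~\ref{lem-rigid}.i), there are a primitive torsor fibration and a dominant map $P'\to C$, $x\mapsto c(x)$, landing in the locus where both maps are holomorphic. Their targets are algebraic, so they are constant on the fibers of $P'\to U'$.

In particular, the $R_i$-point $f_i\circ c_i(x)$ of $B_i$ depends only on the image of $x$ in $U'$. The $R_i$-points of $\cG_i$ above it form an algebraic group scheme $\cG_i^{(n)}$ over $U'$. By Lemma~\ref{lem-Neron}, we can define
\[
\phi_i(a)=\delta\big(c_i(x+a),c_i(x)\big)\in\cG_i^{(n)},\qquad a\in G'.
\]
By Lemma~\ref{lem-rigid}.ii), this is independent of $x$, so $\phi_i$ is a homomorphism. Lemma~\ref{lem-spec}, applied to its truncation to order zero, shows that the pullback of $\sigma_S$ to $P'$ is $(\phi_{i*}\sigma')_i$. Hence over $P'$ we have
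\begin{equation}\label{eq-incl}
\LL_S\subset(\phi_{i*})_i(\gL'_\C).
\end{equation}
If $S$ is Moishezon, so is $\bar C$. Then $G'=0$ and $\LL_S=0$.

Let $x\in P'$ lie over $s\in S^\circ$, let $\lambda\in\ker(\exp)\subset\Lie G'$, and put $v_i=\phi_{i*}\lambda$. The kernel of $\exp:\Lie\cG_i\to\cG_i$ is \'etale over the base. Since $\exp d\phi_i(\lambda)=0$, it follows that $d\phi_i(\lambda)$ is the $n$-jet of the flat section $v_i$. The derivative at $\zeta=0$ of $c_i(x+\exp\zeta\lambda)$ is the $n$-jet at $s_i$ of a vertical vector field $w_{i,n}$ on $M_i$. Let
\[
\kappa_i:T_{M_i/B_i}\to f_i^*\Lie\cG_i
\]
be the derivative of $\delta$ in its first variable along the diagonal. It is holomorphic near $s_i$, and over $P_i$ it is the inverse of the infinitesimal action. Differentiating the definition of $\phi_i$ gives
\begin{equation}\label{eq-jet1}
\kappa_i(w_{i,n})\equiv v_i\pmod{\fm_{s_i}^{n+1}}.
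\end{equation}
For $h\in\cI_y$, the tuple $(h\circ\pi_i\circ c_i(x+\exp\zeta\lambda))_i$ stays in a fixed subspace of $\prod R_i$, namely the image of $\cI_y$. So does its derivative. Thus there is $h_n\in\cI_y$ with
\begin{equation}\label{eq-jet2}
w_{i,n}(h\circ\pi_i)\equiv h_n\circ\pi_i\pmod{\fm_{s_i}^{n+1}}\quad\text{for all }i.
\end{equation}

A very general $s$ lies in the image of $P'$ for every $n$. By~\eqref{eq-incl} and linearity, any $(v_i)\in\LL_{S,s}$ satisfies~\eqref{eq-jet1} and~\eqref{eq-jet2} for all $n$, with suitable $w_{i,n}$ and $h_n$. By Krull's theorem, $v_i$ lies in the image of $\kappa_i$, which means that the vector field $v_i$ is holomorphic at $s_i$. As $\kappa_i$ is injective, the Artin--Rees lemma shows that $w_{i,n}$ tends adically to this vector field. We conclude by~\eqref{eq-jet2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-main}, except for iii)]
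By linearity, we may treat one $\nu$ at a time. Given $S$, apply Lemma~\ref{lem-reduce} to its projections. This gives $\tilde M_i\to M_i$ and N\'eron divisors $D_i$. Let $\tilde S$ be a component of the preimage of $S$ in $\prod D_i$ which dominates $S$ and all the $D_i$. The $\beta_i$, $\sigma_i$ and $\bar\gL_i$ commute with base change, so $\LL_{\tilde S}$ is the pullback of $\LL_S$. We apply Lemma~\ref{lem-key} to $\tilde S$ three times, taking $X$ to be a point in the first two.

First let $S\subset M$ be a divisorial component of $M\setminus P$. The map $\tilde M\to M$ is open at the general point of $\tilde S$. So for very general $s\in S$, the vector fields in $\LL_{S,s}$ are bounded near $s$, hence holomorphic there. Let $m'$ be close to $m$. Every such $S$ through $m'$ contains $m$. At very general $s\in S$ close to $m'$, we have $v_{mm'}=v_{ms}-v_{m's}\in\LL_{S,s}$ by Lemma~\ref{lem-int}. Thus $v_{mm'}$ extends across a point of each local branch of these divisors. By the extension theorems of Thullen and Riemann, it is holomorphic at $m'$. So~\eqref{eq-v} is a gluing datum.

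If $S$ is a Moishezon subvariety, so is $\tilde S$, and $\LL_S=0$. A closed analytic subset as in i) is a finite union of sets $S^\circ$ with $S$ Moishezon, so i) follows from Lemma~\ref{lem-int}.

Finally, Lemmas~\ref{lem-int} and~\ref{lem-key} give the convergence in ii) in the local rings of the $\tilde M_i$. By~\ref{F4}, it holds in those of the $M_i$.
\end{proof}

\subsection{Density of the projective members}

Since $f$ is proper and~\eqref{eq-v} depends only on points of $B$, the deformation $M_t$ of $M$ is obtained by regluing the preimages of a finite open cover of $B$. The regluing maps are the flows of the vertical fields
\[
u_{ij}(t)=\overline{\varphi_{b_i}-\varphi_{b_j}}.
\]
For small $t$, $M_t$ is K\"ahler, so it is again a torsor fibration under $G$.

\begin{lem}\label{lem-period}
We have $\beta(M_t)=\beta+\varepsilon[t(\beta)]$, where the sign $\varepsilon$ depends only on conventions.
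\end{lem}

\begin{proof}
We may assume $\dim B>0$. Let $\hat Y\to B$ be a smooth projective compactification of $\hA$, and $Q$ the functorial resolution of the main component of $M\times_B\hat Y$. The flows lift to $Q$ and define K\"ahler manifolds $Q_t$ over $\hat Y$. As in Lemma~\ref{lem-beta}, choose $e\in H^2(Q,\Q)$ which lies in the eigenspace over $U$ and restricts to $\wp_b$ on the fibers. Its parallel transport to $Q_t$ has the same properties. So its $(0,2)$-part on $Q_t$ is an element $\eta(t)\in H(U,A)^{0,2}\subset H^{0,2}(\hat Y)$ which represents $\beta(M_t)$.

Since $e-\eta(t)$ lies in $F^1H^2(Q_t)$, the function $\eta$ is holomorphic. By Griffiths' formula, its derivative in the direction $\nu$ is, up to sign, the contraction of $e^{1,1}$ with the Kodaira--Spencer class. At every $t$, the latter is the class of the cocycle $(u_{ij}(\nu))$.

To compute this contraction we restrict over a general complete intersection curve $C\subset B$. This is injective on $H^1(U,\gL_A)$, since $\pi_1(C\cap U)\to\pi_1(U)$ is surjective. Refine the cover of $C$ so that double intersections lie in $U$ and triple intersections are empty. The contraction is then the Mayer--Vietoris image of the sections $u_{ij}\mathbin{\lrcorner}e^{1,1}$ of the first direct image of $\cO_{Q_t}$, which can be computed fiberwise. On a fiber, $u_{ij}\mathbin{\lrcorner}\wp_b$ is the $(0,1)$-part of the image of $u_{ij}$ in $\gL_{A,b}\otimes\C=H^1(\hA_b,\C)$.

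The contraction is therefore the $(0,2)$-part of the class in $H^2(\hat Y|_C,\C)$ defined by $(u_{ij}(\nu))$. Over $C\cap U$ this class is that of $\pm\bar\sigma$, hence of $\pm\bar\tau=\pm\nu(\beta)$. Classes which vanish over $C\cap U$ have type $(1,1)$. So the derivative of $\eta$ is the constant $\varepsilon\,\nu(\beta)$.
\end{proof}

\begin{lem}\label{lem-proj}
A torsor fibration with $\beta(M)=0$ is projective.
\end{lem}

\begin{proof}
Let $g$ be the relative dimension of $A$. If $g=0$, apply~\ref{F2}. Otherwise keep the above notation. After subtracting a class from $\hat Y$ which vanishes on the fibers, we may assume that $e$ is a Hodge class on $Q$. Let $h$ be an ample class on $\hat Y$. The pushforward of $-e^2h^{g-1}$ to $M$ is a Hodge class of degree two. Its restriction to $M_b$ is the pullback of the class $-\int_{\hA_b}\wp_b^2h^{g-1}$ on $A_b$, which is a positive multiple of the polarization dual to $h$.

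So some line bundle on $M$ restricts on each $M_b$, $b\in U$, to the pullback of a very ample bundle on $A_b$. Twisted by a sufficiently ample bundle from $B$, it defines a meromorphic map whose general fibers are those of the Albanese maps of the $M_b$. These are rational, so $M$ is Moishezon by~\ref{F2}. Being K\"ahler, it is projective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-main}.iii)]
Apply Lemma~\ref{lem-nat} to the direct sum of the finitely many classes $\beta$, and use Lemmas~\ref{lem-period} and~\ref{lem-proj}.
\end{proof}

\section{Algebraic approximations of singular varieties}\label{sec-proof}

\subsection{Arbitrary singularities}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-1}]
Let $X\in\cM$. By Lemma~\ref{lem-structure}, there is a map $\pi:M\to X$, where $M$ is a disjoint union of torsor fibrations, one generically finite over each component of $X$. Let $M\to X'\to X$ be its Stein factorization. The fibers of $\pi$ are Moishezon by~\ref{F3}. By Proposition~\ref{pro-main}.i) and Lemma~\ref{lem-push}, we obtain, for $y$ close to $x$ in $X$, commuting derivations $v_{xy}$ of $(\pi_*\cO_M)_y$ which satisfy~\eqref{eq-cocycle}.

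\smallskip
\noindent\textbf{Step 1:} \emph{For every coherent ideal $\cI\subset\cO_X$, including $\cO_X$, the derivation $v_{xy}$ preserves $\cI_y$ if $y$ is close to $x$.}

First let $T\subset X$ be a subvariety through $x$, and let $y\in T$ be very general and close to $x$. Let $k$ be the number of points of $X'$ over a general point of $T$. Choose a subvariety $S$ of the $k$-fold fiber product of $M$ over $X$ which maps onto $T$, and whose general point has $k$ distinct images in $X'$. By properness, $y$ is the image of a very general $s\in S$ which is close to a point of $S$ over $x$. By~\ref{F4}, the map
\begin{equation}\label{eq-emb}
(\pi_*\cO_M)_y\to\prod_{i=1}^k\cO_{M,s_i}
\end{equation}
is an embedding for the adic topologies. The submodule $\cI_y$ is closed in the finite $\cO_{X,y}$-module $(\pi_*\cO_M)_y$. So Proposition~\ref{pro-main}.ii) gives $v_{xy}(\cI_y)\subset\cI_y$.

Now let $y$ be any point close to $x$, and let $h\in\cI_y$. The coherent sheaf $\pi_*\cO_M/\cI$ has finitely many associated subvarieties~\cite{Si}. Suppose that $v_{xy}(h)$ is nonzero in this sheaf. Then its support contains a local branch at $y$ of one of them, say $T$, and $x\in T$ because $y$ is close to $x$. At a very general point $z$ of this branch close to $y$, the germ $v_{xy}=v_{xz}-v_{yz}$ preserves $\cI_z$ by the previous paragraph. This is a contradiction.

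So $v$ is a gluing datum on $X$. By Lemma~\ref{lem-glue}, it defines a locally trivial deformation $\cX_V$ satisfying ii).

\smallskip
\noindent\textbf{Step 2:} \emph{Holomorphic maps extend.}

Let $g:X_0\to X$ be a holomorphic map between spaces in $\cM$. By Lemma~\ref{lem-glue}, we must show that
\[
v_{xy}(h\circ g)=(v_{g(x)g(y)}h)\circ g
\]
for $y$ close to $x$ in $X_0$. As $X_0$ is reduced, \eqref{eq-cocycle} allows us to assume that $y$ is very general in a component of $X_0$. Let $\pi_0:M_0\to X_0$ be the torsor fibration over this component, and let $k$ be attached to $T=g(\pi_0(M_0))$ as in Step 1. Choose a subvariety $S\subset M_0\times_XM\times_X\dots\times_XM$ which maps onto $M_0$, and whose last $k$ coordinates generically have distinct images in $X'$.

Proposition~\ref{pro-main}.ii) provides a sequence $h_n\in\cO_{X,g(y)}$. By the last $k$ coordinates and~\eqref{eq-emb}, it tends to $v_{g(x)g(y)}h$. By the first coordinate, $h_n\circ g\circ\pi_0$ tends to $v_{xy}(h\circ g)\circ\pi_0$. This proves i). Taking $g=\mathrm{Id}$ shows that $\cX_V$ does not depend on $M$.

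\smallskip
\noindent\textbf{Step 3:} \emph{Density.}

By construction, $\pi$ deforms to surjective maps $M_t\to X_t$. So $X_t$ is Moishezon whenever $M_t$ is projective, and iii) follows from Proposition~\ref{pro-main}.iii).
\end{proof}

\subsection{Normal varieties}

For Theorem~\ref{thm-normal} we have to treat two further kinds of fibrations. In the next two lemmas, $X'$ is a normal variety in $\cC$, $B$ is a projective manifold, a finite group $\Gamma$ acts on both, and $X'\dashrightarrow B$ is an equivariant meromorphic fibration.

\begin{lem}\label{lem-torus}
Let $M\to X'$ be an equivariant resolution on which $f:M\to B$ is holomorphic. Suppose that the Albanese map $\alpha:M\to\Alb(M)$ sends the general fiber of $f$ generically finitely onto a translate of a two-dimensional subtorus $T$. Then $X'/\Gamma$ has a locally trivial algebraic approximation.
\end{lem}

\begin{proof}
Let $L=H_1(\Alb(M),\Q)$, with complex structure $J$ on $L_\R$. For a Hodge substructure $L'\subset L$, let $\rho(L')$ be the smallest substructure such that $L'/\rho(L')$ is polarizable. For a subvariety $S\subset M$, let $L_S$ correspond to the subtorus generated by $\alpha(S)-\alpha(S)$, and let $L_T$ correspond to $T$. The torus $\Alb(M)/T$ is generated by an image of $B$, so $\rho(L)\subset L_T$. Put
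\[
\fr=\{\ell\in\End_{\Q[\Gamma]}(L)\mid\ell(L')\subset\rho(L')\text{ for all Hodge substructures }L'\}.
\]
Our parameter space is $\fr_\R$, with complex structure $\ell\mapsto J\ell$.

\smallskip
\noindent\textbf{Step 1:} \emph{The gluing datum.}

The map $(f,\alpha)$ is generically finite onto a $T$-stable subvariety. So elements of $\Lie T$ lift to commuting meromorphic vector fields on $M$. We claim that those in $\rho(L_D)_\R$ have no pole along a given prime divisor $D$.

Let $C$ be the variety of $n$-jets $c$ of coordinate systems of $M$ centered on $D$. Consider the map
\[
c\mapsto\big((f\circ c,\ \alpha\circ c-\alpha(c(0))),\ \alpha(c(0))\big)\in W\times\Alb(M),
\]
where $W$ is a projective compactification of the space of jets in which the first entry lies. Let $Y$ be the closure of its image, and $T_1$ the identity component of the stabilizer of $Y$ in $\Alb(M)$. By Ueno's theorem~\cite[Theorem 10.9]{Ue} and the countability of subtori, the very general fibers of $Y/T_1\to W$ have components of general type. The relative pluricanonical map then shows that $Y/T_1$ is Moishezon. Hence $\rho(L_D)_\R\subset\Lie T_1$.

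By generic smoothness, each $v\in\rho(L_D)_\R$ thus lifts to a tangent vector at a general point of $C$. In other words, $(0,v)$ lies in the image of $d(f,\alpha)$ modulo $\fm^{n+1}$ at a general point of $D$. This holds for all $n$, so Krull's theorem at a very general point of $D$ proves the claim.

For $\ell\in\fr_\R$ and $m'$ close to $m$, put
\[
v_{mm'}(\ell)=\ell\big(\tilde\alpha(m')-\tilde\alpha(m)\big)\in\Lie T,
\]
where $\tilde\alpha$ is a local lift of $\alpha$ to $L_\R$. If $m$ and $m'$ lie on a given subvariety $S$, this belongs to $\rho(L_S)_\R$. By the claim, $v_{mm'}$ is holomorphic at $m'$, so we have a $\Gamma$-equivariant gluing datum on $M$. It vanishes along the fibers of $M\to X'$, which are Moishezon. By Lemma~\ref{lem-push} and normality, it descends to $X'$. For $y$ close to $x$ in $X'$, the stabilizer of $y$ fixes $x$, hence fixes $v_{xy}$. So the datum descends to $X'/\Gamma$.

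The local maps $(\tilde\alpha-\ell(\tilde\alpha(m)))\circ\Phi_m^{-1}$ patch to a holomorphic map from $M_\ell$ to the torus $L_\R/(1-\ell)L_\Z$. Together with the map to $B$, it is generically finite onto its image. So the fiber at $\ell$ of our deformation is Moishezon if the complex structure $u^{-1}Ju$ on $L$ is polarizable, where $u=1-\ell$.

\smallskip
\noindent\textbf{Step 2:} \emph{Density.}

The set of $u$ in the group $(1+\fr_\R)^\times$ with this property is stable under right multiplication by the dense subgroup $(1+\fr)^\times$. So it suffices to show that this set is not empty.

Let $R$ be the algebra of $\Q[\Gamma]$-endomorphisms of $L$ preserving all Hodge substructures. Since $J\in R_\R$, the $R$-submodules of $L$ are exactly its Hodge substructures. Polarizable Hodge structures are semisimple, so the radical of $R$ is contained in $\fr$. By the Wedderburn--Malcev theorem, the radical has a semisimple complement $R_0\subset R$, and $J_0=u_0^{-1}Ju_0$ lies in $R_{0,\R}$ for some $u_0\in(1+\fr_\R)^\times$. Then $(L,J_0)$ is the direct sum of the composition factors of $(L,J)$. If $a(T)\ge1$, these are all polarizable and we are done.

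If $a(T)=0$, then $L_T$ is simple and is the only non-polarizable factor. Write $L=L_T\oplus L_1$, where $L_1$ is the sum of the other isotypic components for $R_0$. Both summands are $\Gamma$-stable. A Hodge substructure $L'$ either contains $L_T$, and then $\rho(L')=L_T$, or is contained in $L_1$. Hence $\End_{\Q[\Gamma]}(L_T)$, extended by zero on $L_1$, lies in $\fr$. The complex structure $J_T$ of $T$ is a limit of $\Gamma$-invariant polarizable ones $J'$ (\cite[Theorem 1.2]{Cl}, over a point). Let $u_1$ be $(1-J_TJ')/2$ on $L_{T,\R}$ and the identity on $L_{1,\R}$. It conjugates $J_T$ to $J'$, so $u=u_0u_1$ has the required property.
\end{proof}

\begin{lem}\label{lem-K3}
Suppose that $X'$ is bimeromorphic over $B$ to $\Sigma\times B$, where $\Sigma$ is a K3 surface with $a(\Sigma)=0$. Then $X=X'/\Gamma$ has a locally trivial algebraic approximation.
\end{lem}

\begin{proof}
The bimeromorphic self-maps of $\Sigma$ are automorphisms and form a countable group. So $\Gamma$ acts diagonally on $\Sigma\times B$. It preserves the $2$-form of $\Sigma$, since otherwise $\Sigma/\Gamma$ would be Moishezon.

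Let $\Sigma_0$ be obtained by contracting the finitely many curves of $\Sigma$. Then $\bar\Sigma=\Sigma_0/\Gamma$ is a K3 surface with rational double points, and it has a locally trivial algebraic approximation $\bar\Sigma_t$. Indeed, deform its minimal resolution with period orthogonal to the exceptional curves, and contract these curves. The periods given by rational positive planes are dense, and they give projective surfaces.

The map $X'\dashrightarrow\Sigma_0$ is holomorphic, because $X'$ is normal and the fibers of the graph over $X'$ are connected Moishezon subsets of $\Sigma_0$, hence points. By~\ref{F3}, $X'$ is dominated by the blow-up of a closed subspace of $\Sigma_0\times B$. This subspace is flat over a smooth cofinite subset $\Sigma^\circ\subset\Sigma_0$. The induced meromorphic map to the Hilbert scheme of $B$ is constant, since $a(\Sigma)=0$. So the blow-up is a product over $\Sigma^\circ$. Local vector fields of $\Sigma^\circ$ lift to this product, and descend to $X'$ by normality.

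Thus $X'\to\Sigma_0$ has a $\Gamma$-invariant flat holomorphic connection over $\Sigma^\circ$. It follows that $X\to\bar\Sigma$ has a flat holomorphic connection outside a finite set. The same holds for $(\Sigma_0\times B)/\Gamma\to\bar\Sigma$, and the two connections correspond to each other.

The surfaces $\bar\Sigma_t$ are obtained by regluing an open cover of $\bar\Sigma$, whose overlaps may be chosen to avoid this finite set. The transition maps are close to the identity, so they lift by parallel transport. This gives a locally trivial deformation $X_t$ of $X$. Each $X_t$ is bimeromorphic to the corresponding deformation of $(\Sigma_0\times B)/\Gamma$. The latter is projective over $\bar\Sigma_t$, being polarized by a power of a $\Gamma$-linearized ample bundle on $B$. So $X_t$ is Moishezon whenever $\bar\Sigma_t$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-normal}]
By Theorem~\ref{thm-main}, we may assume that $X\notin\cM$.

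Suppose first that $a(X)=\dim X-2$, and let $Y\to B_0$ be a smooth K\"ahler model of the algebraic reduction. Some smooth fiber $F$ is not projective. As $\kappa(F)\le0$~\cite[Theorem 12.1]{Ue}, the surface $F$ is bimeromorphic to a torus or a K3 surface. We argue as in~\cite{Ca06}. The image of $H^2(Y)\to H^2(F)$ is a Hodge structure containing a K\"ahler class, so it contains $H^{2,0}(F)$; otherwise $F$ would be projective. The periods of the fibers are therefore constant. The monodromy on $H^2(F,\Z)$ fixes a maximal positive subspace, so it is finite.

In the torus case, the monodromy on $H^1(F,\Z)$ is finite as well. Kill it by a Galois cover of $B_0$ with group $\Gamma$, and let $B$ be an equivariant resolution of this cover. Let $X'$ be the corresponding normal finite cover of $X$. Then $X=X'/\Gamma$, because $X$ is normal. By the global invariant cycle theorem, the hypothesis of Lemma~\ref{lem-torus} holds, and we are done.

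In the K3 case, all smooth fibers have the same minimal model $\Sigma$, by the Torelli theorem. If $a(\Sigma)=1$, the relative algebraic reduction~\cite{Ca81} is a fibration in rational curves over $B_0$. It is Moishezon by~\ref{F2}, contradicting $a(X)=\dim B_0$. So $a(\Sigma)=0$. By~\ref{F1} and the countability of $\Aut(\Sigma)$, the graphs of the bimeromorphic maps from the fibers to $\Sigma$ include a family which is generically finite over $B_0$. After a Galois base change, the fibration is thus bimeromorphic to a product, and Lemma~\ref{lem-K3} applies.

It remains to treat threefolds with $a(X)=0$, where we rely on Lin's work. By~\cite[Propositions 1.11, 1.14, 1.15 and 1.17]{Li3}, $X$ is bimeromorphic to a normal variety $X_1$ of one of the following two kinds.
\begin{enumerate}[label=\alph*)]
\item $X_1$ is a finite quotient of a torus of algebraic dimension zero. For each closed analytic subset of dimension $\le1$, it has an algebraic approximation which is trivial in a neighborhood of that subset.
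\item $X_1$ is fibered over a surface of algebraic dimension zero. For each proper closed analytic subset of this surface, it has an algebraic approximation which is trivial in a neighborhood of the preimage of that subset.
\end{enumerate}
Let $Y_1\subset X_1$ be the union of the singular locus and the locus where $X_1\dashrightarrow X$ is not a local isomorphism. Since both varieties are normal, every surface in $Y_1$ is contracted to a curve or a point of $X$, so it is Moishezon by~\ref{F3}. In case a), $X_1$ contains no surface. In case b), a Moishezon surface cannot dominate the base. So in both cases $X_1$ has an algebraic approximation which is trivial on a neighborhood $W$ of $Y_1$.

Replace the trivial deformation of $W$ by the trivial deformation of the corresponding open subset $X\setminus(X_1\setminus W)$ of $X$. We get a deformation of $X$ whose fibers are bimeromorphic to the former ones. It is a product on that open subset and smooth elsewhere, so it is a locally trivial algebraic approximation.
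\end{proof}

\end{document}
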